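\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
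\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily Canonical autoconjugate representers\\ for maximal monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Every maximal monotone operator has an autoconjugate representer, by Zorn's lemma. The known explicit constructions need a reflexive space, and they either impose a qualification condition or involve the norm.

We construct an autoconjugate representer for every maximal monotone operator on every real Banach space, using only the duality pairing. It respects all symmetries of monotonicity, and its gap above the pairing is at most twice that of the Fitzpatrick function. The constant two is optimal. A variant returns $f\oplus f^*$ for every subdifferential operator $\partial f$.

We also determine how much more can be asked of a choice of representers. On separable reflexive spaces we characterize the operators at which some choice obeys the analogue of Attouch's theorem, and we show that ours obeys it at all of them. Finally, in dimension two or more, no choice of representers satisfies the sum rule.
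\end{abstract}

\section{Introduction}

Our standing assumption is that
\[
\text{$X$ is a real Banach space, not necessarily reflexive, with dual $X^*$ and pairing $\scal{\cdot}{\cdot}$.}
\]
Put $Z=X\times X^*$. For $z=(x,x^*)$ and $w=(y,y^*)$ in $Z$, write
\[
c(z)=\scal{x}{x^*}\quad\text{and}\quad z\cdot w=\scal{x}{y^*}+\scal{y}{x^*},
\]
so that $c(z+w)=c(z)+z\cdot w+c(w)$. An operator $A\colon X\To X^*$ is \emph{monotone} if $c(a-b)\ge0$ for all $a,b$ in its graph $\gra A$. It is \emph{maximal monotone} if, in addition, its graph is maximal with this property. For a function $F$ on $Z$, let
\[
F^\sharp\colon z\mapsto\sup_{w\in Z}\;z\cdot w-F(w),
\]
that is, $F^\sharp(x,x^*)=F^*(x^*,x)$.

\begin{definition}
A \emph{representer} for $A$ is a lower semicontinuous convex function $F\colon Z\to\RX$ such that $F\ge c$, with equality exactly on $\gra A$. A function $F$ is \emph{autoconjugate} if $F^\sharp=F$. The \emph{Fitzpatrick function} of $A$ is $F_A=(c+\iota_{\gra A})^\sharp$, and its \emph{gap} is
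\begin{equation}\label{e:gap}
g_A=F_A-c\colon z\mapsto\sup_{a\in\gra A}-c(z-a).
\end{equation}
\end{definition}

\begin{fact}\label{f:Fitz}
{\rm (See \cite{Fi,BS}.)} Let $A$ be maximal monotone. Then $F_A$ is its smallest representer. If $X$ is reflexive, then $F_A^\sharp$ is its largest representer; in this case $A$ has only one representer if and only if $F_A$ is autoconjugate.
\end{fact}

An autoconjugate representer plays the role of a potential for $A$. The following example is the model.

\begin{example}[Fenchel--Young and Ghoussoub representers]\label{ex:Gh}
(See \cite{Gh,BWY}.) Let $f\colon X\to\RX$ be proper, lower semicontinuous, and convex. Let $S\colon X\to X^*$ be continuous, linear, and \emph{skew}, meaning that $\scal{x}{Sx}=0$ for all $x$. Then $\partial f+S$ is maximal monotone, and
\begin{equation}\label{e:Gh}
(x,x^*)\mapsto f(x)+f^*(x^*-Sx)
\end{equation}
is an autoconjugate representer for it. For $S=0$, this function is denoted by $f\oplus f^*$. Every continuous linear monotone operator $A$ is of this form, with $f=q_A=\half\scal{\cdot}{A\,\cdot}$; then \eqref{e:Gh} is denoted by $\cC_A$.
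\end{example}

For general maximal monotone operators, existence was proved nonconstructively by Svaiter \cite{Sv} and by Penot \cite{Pe}. Two formulas are available on reflexive spaces.

\begin{fact}[Penot--Z\u alinescu, Bauschke--Wang]
{\rm (See \cite{PZ,BW}.)} Let $X$ be reflexive and let $A$ be maximal monotone. Then
\[
\cB_A\colon z\mapsto\inf_{w=(y,y^*)\in Z}\half F_A(z+w)+\half F_A^\sharp(z-w)+\half\|y\|^2+\half\|y^*\|^2
\]
is an autoconjugate representer for $A$. If $\dom A$ has closed affine hull, then so is
\[
\cA_A\colon(x,x^*)\mapsto\inf_{y^*\in X^*}\half F_A(x,x^*+y^*)+\half F_A^\sharp(x,x^*-y^*).
\]
\end{fact}

Bauschke, Wang, and Yao \cite{BWY} proved that $\cA_A=\cB_A=\cC_A$ for continuous linear monotone $A$ on a reflexive space, and that these functions obey a sum rule. They also showed that $\cA_A$ can fail to be autoconjugate without the condition on $\dom A$, and that $\cA_{\partial f}$, $\cB_{\partial f}$, and $f\oplus f^*$ can be pairwise different. On $c_0$, even $\cB_A$ can fail to be autoconjugate \cite[Section~4.2]{ABMY}. Burachik, Mart\'inez-Legaz, Rezaie, and Th\'era \cite[Section~2.3]{BMRT} proposed to iterate the map $H\mapsto\half(H+H^\sharp)$, starting from a representer $H$ on a reflexive space. Their limit has domain $\dom H\cap\dom H^\sharp$, and it need not be autoconjugate (see Example~\ref{ex:skew}).

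This leaves a basic question: does a maximal monotone operator have a canonical autoconjugate representer, and which properties of $f\oplus f^*$ and $\cC_A$ can it retain? We give four answers.

First, every maximal monotone operator on every Banach space has an explicit autoconjugate representer $\cD_A$ with
\[
F_A\le\cD_A\le2F_A-c
\]
(Theorem~\ref{t:main}). It does not depend on the norm, and it commutes with isomorphisms, translations, scalings, skew perturbations, inversion, and products. For linear relations it equals $2F_A-c$, and this singles out $\cC_A$ among all autoconjugate representers (Corollary~\ref{c:linear}).

Second, the same method gives a norm-free autoconjugate representer $\cE_A$, again for all maximal monotone operators, which reproduces every function in Example~\ref{ex:Gh} (Theorem~\ref{t:FY}).

Third, we settle the analogue of Attouch's theorem \cite{At}, which relates graph convergence of subdifferentials to Mosco convergence of their potentials. Mosco convergence of representers is known to imply graph convergence \cite{GMZ,GL}. In the other direction there are one-sided $\Gamma$-limit inequalities \cite{RRS}, while convergence of Fitzpatrick functions can fail \cite{ACC}. On separable reflexive spaces, we find exactly the operators at which some choice of representers is continuous, and we prove that $\cD$ is continuous at each of them (Theorem~\ref{t:cont}).

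Fourth, Fitzpatrick \cite[Problem~5.4]{Fi} asked about the representation of a sum. The natural formula, partial infimal convolution, is known to fail for $F_A$ \cite{BMS}. We prove that it fails for every possible choice of representers as soon as $\dim X\ge2$, even for smooth Lipschitz operators (Theorem~\ref{t:sum}).

Two ingredients of the construction are borrowed. The averaging iteration goes back to Dress \cite{Dr} in the setting of injective hulls of metric spaces (see \cite[Proposition~3.1]{La}), and it was applied to representers in \cite{BMRT}. Proposition~\ref{p:dom}(ii) is an inequality of Voisei and Z\u alinescu \cite[Proposition~1]{VZ}. What is new in the construction is the starting point: we begin with a function that is in general \emph{not convex}, but that already has the correct domain.

Section~\ref{s:aux} proves a constructive sandwich theorem. Sections~\ref{s:can} and~\ref{s:FY} apply it to obtain $\cD_A$ and $\cE_A$. Continuity is studied in Section~\ref{s:cont}, and sums in Section~\ref{s:sum}.

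We follow \cite{RW,Za} for the notation of convex analysis. In particular, $\iota_C$ is the indicator function of $C$, $\partial_\eps f$ is the $\eps$-subdifferential, and $f'(x;v)$ is the one-sided directional derivative.

\section{Auxiliary Results}\label{s:aux}

For every proper $H\colon Z\to\RX$, convex or not, $H^\sharp$ is convex and lower semicontinuous, and
\begin{equation}\label{e:FY}
H(z)+H^\sharp(w)\ge z\cdot w\quad(z,w\in Z),\qquad H^{\sharp\sharp}\le H.
\end{equation}
The map $H\mapsto H^\sharp$ reverses order. Call a proper function $H$ \emph{dominant} if $H^\sharp\le H$ or, equivalently, if
\[
(\forall z\in Z)(\forall w\in Z)\quad H(z)+H(w)\ge z\cdot w.
\]
Taking $w=z$ shows that dominant functions majorize $c$.

\begin{proposition}\label{p:dom}
The following hold.
\begin{enumerate}
\item If $H$ is dominant, $F$ is autoconjugate, and $H\le F$, then $H=F$.
\item If $G$ is proper and convex and $G\ge c$, then $2G-c$ is dominant.
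\item If $H$ is dominant, then so is $\half(H+H^\sharp)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): We have $F=F^\sharp\le H^\sharp\le H$.
(ii): We have $2G(z)+2G(w)\ge4G\big(\half(z+w)\big)\ge c(z+w)=c(z)+z\cdot w+c(w)$.
(iii): Average the first inequality in \eqref{e:FY} with the one obtained by exchanging $z$ and $w$.
\end{proof}

\begin{theorem}[sandwich]\label{t:sand}
Let $H$ be dominant with $H^\sharp\ge c$. Set
\begin{equation}\label{e:iter}
H_0=\min\{H,\,2H^\sharp-c\}\quad\text{and}\quad H_{k+1}=\half\big(H_k+H_k^\sharp\big)\quad(k\ge0).
\end{equation}
Then $(H_k)$ decreases pointwise to an autoconjugate function $\cS H$, with
\[
H^\sharp\le\cS H\le H_0\le H\quad\text{and}\quad\dom\cS H=\dom H^\sharp.
\]
On this domain, $0\le H_k-\cS H\le2^{-k}(H^\sharp-c)$ for every $k\ge0$.
\end{theorem}
\begin{proof}
Since $c\le H^\sharp\le H$, we have $H^\sharp\le H_0\le H$.

\emph{Claim 1:} $H_0$ is dominant.\\
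Let $z,w\in Z$. If $H_0(z)=H(z)$, then $H_0(z)+H_0(w)\ge H(z)+H^\sharp(w)\ge z\cdot w$. The case $H_0(w)=H(w)$ is symmetric. Otherwise $H_0$ agrees with $2H^\sharp-c$ at both points, and Proposition~\ref{p:dom}(ii) applies with $G=H^\sharp$.

By Claim~1 and Proposition~\ref{p:dom}(iii), every $H_k$ is dominant. Thus $H_{k+1}\le H_k$, and
\begin{equation}\label{e:chain}
H^\sharp\le H_k^\sharp\le H_{k+1}^\sharp\le H_{k+1}\le H_k\le 2H^\sharp-c.
\end{equation}
All the functions in \eqref{e:chain} are therefore finite on $\dom H^\sharp$ and equal to $+\infty$ elsewhere.

\emph{Claim 2:} $H_k-H_k^\sharp\le2^{-k}(H^\sharp-c)$ on $\dom H^\sharp$.\\
For $k=0$, this is contained in \eqref{e:chain}. The inductive step is
\[
H_{k+1}-H_{k+1}^\sharp\le H_{k+1}-H_k^\sharp=\half\big(H_k-H_k^\sharp\big).
\]

Now let $F=\lim H_k$. By \eqref{e:chain}, $H_k^\sharp\le F\le H_k$. Conjugation gives $H_k^\sharp\le F^\sharp\le H_k^{\sharp\sharp}\le H_k$. Claim~2 now yields $F=F^\sharp$ and the error estimate on $\dom H^\sharp$. Outside this set, $F$ and $F^\sharp$ both equal $+\infty$.
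\end{proof}

\begin{corollary}\label{c:rep}
Let $A$ be maximal monotone, and let $H$ be dominant with $H=c$ on $\gra A$. Then $H^\sharp\ge F_A\ge c$, and $\cS H$ is an autoconjugate representer for $A$.
\end{corollary}
\begin{proof}
Conjugating $H\le c+\iota_{\gra A}$ gives $H^\sharp\ge F_A$. Hence $F_A\le\cS H\le H$, and so $\cS H=c$ exactly on $\gra A$.
\end{proof}

\section{A Canonical Representer}\label{s:can}

Let $A$ be maximal monotone. The function $c+\iota_{\gra A}$ is dominant, because this is a restatement of monotonicity. We define
\[
\cD_A=\cS(c+\iota_{\gra A}).
\]
Since $2F_A-c=c$ on $\gra A$, the iteration \eqref{e:iter} becomes
\begin{equation}\label{e:D}
H_0=2F_A-c,\qquad H_{k+1}=\half\big(H_k+H_k^\sharp\big),\qquad\cD_A=\lim_k H_k.
\end{equation}

\begin{theorem}[canonical representer]\label{t:main}
Let $A\colon X\To X^*$ be maximal monotone. Then the following hold.
\begin{enumerate}
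\item $\cD_A$ is an autoconjugate representer for $A$, and
\[
g_A\le\cD_A-c\le2g_A.
\]
In particular, $\dom\cD_A=\dom F_A$ contains the domain of every representer for $A$. On this set, $0\le H_k-\cD_A\le2^{-k}g_A$.
\item Let $Y$ be a Banach space, let $\lambda>0$, and let $T\colon X\times X^*\to Y\times Y^*$ be a bijection with $c(Tz-Tw)=\lambda c(z-w)$ for all $z,w$. Define $B$ by $\gra B=T(\gra A)$. Then $B$ is maximal monotone, and
\[
(\cD_B-c)\circ T=\lambda(\cD_A-c).
\]
\item If $B\colon Y\To Y^*$ is maximal monotone, then
\[
\cD_{A\times B}\big((x,y),(x^*,y^*)\big)=\cD_A(x,x^*)+\cD_B(y,y^*).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Apply Theorem~\ref{t:sand} and Corollary~\ref{c:rep}.

(ii): The map $T$ and its inverse send monotone sets to monotone sets, so $B$ is maximal monotone. For every function $u$, we have
\begin{equation}\label{e:gapconj}
(c+u)^\sharp(z)-c(z)=\sup_w\;-c(z-w)-u(w).
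\end{equation}
Thus the relation $(K-c)\circ T=\lambda(H-c)$ passes from a pair $(H,K)$ to $(H^\sharp,K^\sharp)$. By \eqref{e:gap}, it holds for $(2F_A-c,\,2F_B-c)$. It is also preserved by averages and by pointwise limits.

(iii): The function $F_{A\times B}$ is the separable sum of $F_A$ and $F_B$. It therefore majorizes the pairing, with equality only on the graph of $A\times B$, and so $A\times B$ is maximal monotone. Each step of \eqref{e:D} preserves separable sums.
\end{proof}

Item (ii) covers changes of norm and translations of the graph. For an isomorphism $L\colon Y\to X$, a number $\lambda>0$, and a continuous linear skew operator $S$, it gives
\begin{align*}
\cD_{L^*AL}(y,L^*x^*)&=\cD_A(Ly,x^*),\\
\cD_{\lambda A}(x,\lambda x^*)&=\lambda\cD_A(x,x^*),\\
\cD_{A+S}(x,x^*+Sx)&=\cD_A(x,x^*).
\end{align*}
When $X$ is reflexive, it also gives $\cD_{A^{-1}}(x^*,x)=\cD_A(x,x^*)$.

For linear relations, no iteration is needed.

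\begin{corollary}\label{c:linear}
Let $A$ be maximal monotone, and suppose that $\gra A$ is a linear subspace. Then
\[
\cD_A=2F_A-c,
\]
and this is the only autoconjugate function majorized by $2F_A-c$. If $A\colon X\to X^*$ is continuous and linear, then $\cD_A=\cC_A$. The constant $2$ in Theorem~\ref{t:main}(i) cannot be lowered by any choice of autoconjugate representer, even for $A=\Id$ on $\RR$.
\end{corollary}
\begin{proof}
Let $z\in\dom F_A$ and $a\in\gra A$. The reflection $w\mapsto2a-w$ maps $\gra A$ onto itself, so $g_A(2a-z)=g_A(z)$. Taking $w=2a-z$ in \eqref{e:gapconj}, we obtain
\[
H_0^\sharp(z)-c(z)\ge\sup_{a\in\gra A}-4c(z-a)-2g_A(z)=2g_A(z)=H_0(z)-c(z).
\]
With \eqref{e:chain}, this shows that $H_0$ is autoconjugate. Uniqueness follows from Proposition~\ref{p:dom}(i).

If $A$ is continuous and linear, then
\[
g_A(x,x^*)=\sup_{v\in X}\scal{v}{x^*-Ax}-2q_A(v)=\half q_A^*(x^*-Ax).
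\]
Hence $\cD_A(x,x^*)=\scal{x}{x^*}+q_A^*(x^*-Ax)$. Substituting $y=x+v$ in the supremum over $y$ that defines the conjugate term of $\cC_A$ gives the same expression; compare \cite[Theorem~3.1]{BWY}.

Finally, $g_{\Id}(x,x^*)=\tfrac14(x-x^*)^2$. An autoconjugate function $F\le c+\kappa g_{\Id}$ with $\kappa<2$ would have to equal $c+2g_{\Id}$, which is impossible.
\end{proof}

Thus $\cC_A$ is characterized by one inequality. The characterization in \cite[Theorem~4.4]{BWY} requires $A$ to be symmetric with closed range.

\begin{example}\label{ex:skew}
Let $X=L^2(0,\infty)$, and let $Ax=x'$ on $H^1_0(0,\infty)$. Then $c=0$ on $\gra A$ and $\Id+A$ is surjective, so $A$ is maximal monotone. By the definition of the weak derivative,
\[
F_A=\iota_W,\quad\text{where}\quad W=\menge{(y,y')}{y\in H^1(0,\infty)},\qquad\text{and}\qquad F_A^\sharp=\iota_{\gra A}.
\]
Both $\cA_A$ and the limit of the averaging iteration started at $F_A$ equal $\iota_{\gra A}$. This function is lower semicontinuous but not autoconjugate. So passing to the biconjugate of $\cA_A$, as contemplated in \cite[Remark~6.6(ii)]{BWY}, does not suffice. On the other hand, Corollary~\ref{c:linear} gives $\cD_A(y,y')=\half y(0)^2$ on $W$, and $\cD_A=+\infty$ elsewhere.
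\end{example}

\begin{example}\label{ex:ln}
Let $X=\RR$ and $A=\partial(-\ln)$. On the quadrant $Q=\{x\ge0,\ x^*\le0\}$, write $r=\sqrt{-xx^*}$. Then $\dom F_A=Q$ and $F_A=1-2r$ on $Q$ (see \cite{BMS}). We have
\[
\cD_A=\big(\max\{2-r,0\}\big)^2-2\quad\text{on }Q.
\]
\end{example}
\begin{proof}
Denote the right-hand side, extended by $+\infty$, by $P$. Suppose that $F=\phi(r)$ on $Q$ and $F=+\infty$ elsewhere. By the arithmetic--geometric mean inequality, $F^\sharp=\sup_{s\ge0}\big(-2rs-\phi(s)\big)$ on $Q$. Apply this to $H_0=(2-r)^2-2$ and to $P$. It gives $H_0^\sharp=P^\sharp=P$ on $Q$. Off $Q$, we have $P^\sharp\ge H_0^\sharp\ge F_A=+\infty$. So $P$ is autoconjugate and $P=H_0^\sharp\le\cD_A$. Proposition~\ref{p:dom}(i) finishes the proof.
\end{proof}

\section{Recovering the Fenchel--Young Representer}\label{s:FY}

In Example~\ref{ex:ln}, $f\oplus f^*$ has a smaller domain than $F_{\partial f}$, so it differs from $\cD_{\partial f}$. To recover it, we apply Theorem~\ref{t:sand} to a function obtained by integrating $A$ along segments. Since $\dom A$ need not contain segments, we use the enlargement
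\[
A^\eps x=\menge{x^*\in X^*}{g_A(x,x^*)\le\eps}\qquad(\eps>0).
\]
Let $E$ be the set of all $x$ such that $A^\eps x\ne\varnothing$ for every $\eps>0$. For $x\in E$ and $v\in X$, set
\[
s(x;v)=\inf_{\eps>0}\;\sup_{x^*\in A^\eps x}\scal{v}{x^*}\in[-\infty,+\infty].
\]
For $x,y\in E$, $v=y-x$, and $0<t<1$, set
\[
\phi_{x,y}(t)=\sup\menge{s(x+\tau v;v)}{0\le\tau<t,\ x+\tau v\in E},\qquad I(x,y)=\int_0^1\phi_{x,y}(t)\,dt.
\]
The integrand is nondecreasing. We put $I(x,y)=-\infty$ whenever its negative part is not integrable. Finally, let
\[
L_A(x,x^*)=\begin{cases}\displaystyle\sup_{y\in E}\;\scal{y}{x^*}-I(x,y),&\text{if $x\in E$;}\\ +\infty,&\text{otherwise.}\end{cases}
\]
No norm enters these definitions.

\begin{theorem}\label{t:FY}
Let $A\colon X\To X^*$ be maximal monotone. Then $L_A$ is dominant and equals $c$ on $\gra A$, so that
\[
\cE_A=\cS L_A
\]
is an autoconjugate representer for $A$. If $A=\partial f+S$ as in Example~\ref{ex:Gh}, then
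\[
\cE_A(x,x^*)=f(x)+f^*(x^*-Sx).
\]
In particular, $\cE_{\partial f}=f\oplus f^*$, and $\cE_A=\cC_A$ for continuous linear $A$.
\end{theorem}
\begin{proof}
Since $I(x,x)=0$ for $x\in E$, we have $L_A\ge c$.

\emph{Claim 1:} $L_A=c$ on $\gra A$.\\
Let $(x,x^*)\in\gra A$ and $y\in E$. Then $x\in E$ and $\phi_{x,y}\ge s(x;y-x)\ge\scal{y-x}{x^*}$. Therefore $\scal{y}{x^*}-I(x,y)\le\scal{x}{x^*}$.

\emph{Claim 2:} $L_A$ is dominant.\\
Proposition~\ref{p:dom}(ii) says that $c(z-w)\ge-2g_A(z)-2g_A(w)$. Suppose that $u$ and $u+tv$ lie in $E$, where $t>0$. For $p\in A^\eps u$ and $q\in A^\eps(u+tv)$, we get $\scal{v}{p}\le\scal{v}{q}+4\eps/t$. Take the supremum over $p$ and the infimum over $q$, and let $\eps\downarrow0$. This gives $s(u;v)\le-s(u+tv;-v)$. Consequently,
\begin{equation}\label{e:skewint}
\phi_{x,y}(t)\le-\phi_{y,x}(1-t)\qquad(x,y\in E,\ 0<t<1).
\end{equation}
Now let $z=(x,x^*)$ and $w=(y,y^*)$ lie in $\dom L_A$. Then $x,y\in E$, and neither $I(x,y)$ nor $I(y,x)$ is $-\infty$. By \eqref{e:skewint}, both are finite and their sum is at most $0$. Hence
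\[
L_A(z)+L_A(w)\ge z\cdot w-I(x,y)-I(y,x)\ge z\cdot w.
\]

Claims 1 and 2 and Corollary~\ref{c:rep} prove the first assertion. From now on, let $A=\partial f+S$, and let $G$ be the function \eqref{e:Gh}. Since $F_A\le G$, we have $Su+\partial_\eps f(u)\subseteq A^\eps u$. For $u\in\dom f$ and $\eps>0$, the set $\partial_\eps f(u)$ is nonempty, and its support function majorizes $f'(u;\cdot)$ \cite[Theorem~2.4.11]{Za}. Hence $\dom f\subseteq E$, and
\begin{equation}\label{e:dirder}
s(u;v)\ge\scal{v}{Su}+f'(u;v)\qquad(u\in\dom f,\ v\in X).
\end{equation}

\emph{Claim 3:} $I(x,y)\ge f(y)-f(x)+\scal{y}{Sx}$ for $x\in\dom f$ and $y\in E$.\\
Put $v=y-x$ and $\psi(t)=f(x+tv)$. Since $S$ is skew, $\scal{v}{S(x+\tau v)}=\scal{y}{Sx}$ for every $\tau$. By \eqref{e:dirder}, $\phi_{x,y}\ge\scal{y}{Sx}+\theta$, where
\[
\theta(t)=\sup\menge{\psi'_+(\tau)}{0\le\tau<t,\ \psi(\tau)<+\infty}.
\]
Let $t_0=\sup([0,1]\cap\dom\psi)$. On $]0,t_0[$, $\theta$ is the left derivative of $\psi$. Since $\psi$ is convex and lower semicontinuous, the negative part of $\theta$ is integrable there, and $\int_0^{t_0}\theta=\psi(t_0)-\psi(0)$. If $t_0<1$, then $\theta=+\infty$ on $]t_0,1[$. Indeed, either $\psi(t_0)$ is finite and $\psi'_+(t_0)=+\infty$, or $\psi(t_0)=+\infty$ and $\theta$ is unbounded above on $]0,t_0[$. In every case $\int_0^1\theta=\psi(1)-\psi(0)$, which proves Claim~3.

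Claim~3 gives $L_A\le G$. Hence $\cE_A\le G$, and Proposition~\ref{p:dom}(i) yields $\cE_A=G$.
\end{proof}

\section{Continuity}\label{s:cont}

In this section, $X$ is separable and reflexive, and all operators are maximal monotone. We write $A_n\to A$ (\emph{graph convergence}) if every $a\in\gra A$ is the norm limit of a sequence $a_n\in\gra A_n$. In that case, every norm cluster point of a sequence $a_n\in\gra A_n$ is monotonically related to $\gra A$, and hence belongs to it.

Recall that $F_n\to F$ in the sense of \emph{Mosco} if
\begin{enumerate}
\item[(M1)] $\liminf F_n(z_n)\ge F(z)$ whenever $z_n\to z$ weakly;
\item[(M2)] every $z$ is the norm limit of a sequence $(z_n)$ with $\limsup F_n(z_n)\le F(z)$.
\end{enumerate}
In finite dimensions this is epi-convergence.

A \emph{selection} $R$ assigns to every operator $A$ a representer $R_A$, which need not be autoconjugate. It is \emph{continuous at} $A$ if $A_n\to A$ implies $R_{A_n}\to R_A$ in the sense of Mosco. An \emph{isotropic line} is a set $a+\RR e\subseteq Z$ with $e\ne0$ and $c(e)=0$.

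\begin{fact}\label{f:RW}
{\rm (See \cite[Theorems~7.17 and~7.33]{RW}.)} Let $F_n$ and $F$ be proper lower semicontinuous functions on a Euclidean space.
\begin{enumerate}
\item Suppose that they are convex, that $\dom F$ has nonempty interior, and that $F_n\to F$ pointwise on a dense set. Then $F_n$ epi-converges to $F$, and it converges uniformly on compact subsets of $\operatorname{int}\dom F$.
\item If $F_n$ epi-converges to $F$ and is eventually level-bounded, then $\inf F_n\to\inf F$.
\end{enumerate}
\end{fact}

\begin{theorem}[optimal continuity]\label{t:cont}
For a maximal monotone operator $A$, the following are equivalent.
\begin{enumerate}
\item The selection $\cD$ is continuous at $A$.
\item Some selection is continuous at $A$.
\item Either $A$ has only one representer, or $\dim X<\infty$ and $\gra A$ contains no isotropic line.
\end{enumerate}
\end{theorem}
\begin{proof}
``(i)$\Rightarrow$(ii)'': Clear.

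``(ii)$\Rightarrow$(iii)'': Let $R$ be continuous at $A$. Suppose that $\dim X=\infty$ or that $\gra A$ contains an isotropic line. We show that $F_A$ is autoconjugate. Fix $w\in\dom F_A$, a number $\gamma>g_A(w)$, and a dense sequence $(a_k)$ in $\gra A$.

\emph{Claim 1:} For each $n$ there is $d_n\in Z$ such that $c(d_n)=\gamma$ and $|d_n\cdot(a_k-w)|\le\gamma-g_A(w)$ for all $k\le n$.\\
Suppose first that $\dim X=\infty$, and write $a_k-w=(u_k,u_k^*)$. Choose $v\in\bigcap_{k\le n}\ker u_k^*$ outside the span of $u_1,\dots,u_n$. Then choose $v^*$ that vanishes on this span and satisfies $\scal{v}{v^*}=\gamma$. The point $d_n=(v,v^*)$ works.

Suppose next that $\gra A$ contains an isotropic line $a+\RR e$. For $z\in\dom F_A$ and $t\in\RR$,
\[
g_A(z)\ge-c(z-a-te)=-c(z-a)+t\,(z-a)\cdot e.
\]
Hence $(z-a)\cdot e=0$. In particular, $(a_k-w)\cdot e=0$ for all $k$. Choose $e'$ with $e\cdot e'=1$. After replacing $e'$ by $e'-c(e')e$, we also have $c(e')=0$. Then $d_n=\lambda e+\gamma\lambda^{-1}e'$ works for large $\lambda$. This proves Claim~1.

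The set $\{a_1,\dots,a_n,\,w+d_n,\,w-d_n\}$ is monotone, because $c(2d_n)=4\gamma>0$ and
\[
c(a_k-w\pm d_n)=c(a_k-w)\pm d_n\cdot(a_k-w)+\gamma\ge0.
\]
Let $A_n$ be a maximal monotone extension of this set. Then $A_n\to A$. The mean of $c(w+d_n)$ and $c(w-d_n)$ is $c(w)+\gamma$. By convexity, $R_{A_n}(w)\le c(w)+\gamma$. Since $R_{A_n}\ge F_{A_n}$, averaging over the same two points also gives
\[
(\forall z\in Z)\quad R_{A_n}(z)\ge z\cdot w-c(w)-\gamma.
\]
We pass to the limit in these two inequalities by (M1) and (M2), respectively. This gives $R_A(w)\le c(w)+\gamma$ and $R_A^\sharp(w)\le c(w)+\gamma$. As $\gamma$ and $w$ were arbitrary, $R_A\le F_A$ and $R_A^\sharp\le F_A$. By Fact~\ref{f:Fitz}, $R_A=F_A=F_A^\sharp$.

``(iii)$\Rightarrow$(i)'': Let $A_n\to A$. If $z_n\to z$ weakly, and $b_n\in\gra A_n$ converges in norm to $b\in\gra A$, then $F_{A_n}(z_n)\ge z_n\cdot b_n-c(b_n)\to z\cdot b-c(b)$. Hence
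\begin{equation}\label{e:liminf}
\liminf\cD_{A_n}(z_n)\ge\liminf F_{A_n}(z_n)\ge F_A(z).
\end{equation}

Suppose first that $A$ has only one representer. The upper $\Gamma$-limit
\[
z\mapsto\min\menge{\limsup\cD_{A_n}(z_n)}{z_n\to z\text{ in norm}}
\]
is convex and lower semicontinuous. It majorizes $F_A$ by \eqref{e:liminf}, and it is at most $c$ on $\gra A$. So it is a representer for $A$, and it must equal $F_A=\cD_A$. This is (M2), and \eqref{e:liminf} is (M1).

Now suppose that $\dim X<\infty$ and that $\gra A$ contains no isotropic line. We may use Euclidean norms. Put $U=\operatorname{int}\dom F_A$.

\emph{Claim 2:} $U\ne\varnothing$.\\
Otherwise, there are $e\ne0$ and $\beta\in\RR$ with $z\cdot e=\beta$ for all $z\in\dom F_A$. Since $\gra A\subseteq\dom F_A$, the definition of $F_A$ gives $F_A(z+te)=F_A(z)+t\beta$ for all $z$ and $t$. So $\dom F_A$ is invariant under translation by $e$, which forces $2c(e)=e\cdot e=0$. For $a\in\gra A$, we obtain $F_A(a+te)=c(a)+t\beta=c(a+te)$. Thus $a+\RR e\subseteq\gra A$, a contradiction.

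\emph{Claim 3:} $F_{A_n}\to F_A$ pointwise on $U$.\\
Fix $z\in U$, and choose $a_n\in\gra A_n$ with
\begin{equation}\label{e:near}
z\cdot a_n-c(a_n)\ge\min\{F_{A_n}(z),\,F_A(z)+1\}-\tfrac1n\ge c(z)-1.
\end{equation}
If $(a_n)$ is bounded, then its cluster points lie in $\gra A$. In that case \eqref{e:near} gives $\limsup F_{A_n}(z)\le F_A(z)$, and \eqref{e:liminf} gives the reverse inequality.

Assume instead that $\|a_n\|\to\infty$ and $a_n/\|a_n\|\to e$ along a subsequence. Let $b\in\gra A$, and let $b_n\in\gra A_n$ converge to $b$. Monotonicity and \eqref{e:near} give
\[
a_n\cdot b_n-c(b_n)\le c(a_n)\le z\cdot a_n-c(z)+1.
\]
Dividing by $\|a_n\|^2$ shows that $c(e)=0$. Dividing by $\|a_n\|$ shows that $b\cdot e\le z\cdot e$. Therefore, for $w\in\dom F_A$ and $t>0$,
\[
c(w)+t\,w\cdot e=c(w+te)\le F_A(w+te)\le F_A(w)+t\,z\cdot e.
\]
Letting $t\to\infty$, we see that $(w-z)\cdot e\le0$ for all $w\in\dom F_A$. This contradicts $z\in U$ and proves Claim~3.

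Let $H_k$ and $H_{k,n}$ be the iterates \eqref{e:D} for $A$ and $A_n$, respectively.

\emph{Claim 4:} For every $k$, $H_{k,n}\to H_k$ pointwise on $U$ as $n\to\infty$.\\
The case $k=0$ is Claim~3. Assume the assertion for some $k$. The functions $H_{k,n}+2^{-k}c$ and $H_k+2^{-k}c$ are convex and lower semicontinuous. This follows by induction from $H_0+c=2F_A$ and
\[
H_{j+1}+2^{-j-1}c=\half\big(H_j+2^{-j}c\big)+\half H_j^\sharp.
\]
Outside $\dom F_A=\dom H_k$, we have $H_{k,n}\ge F_{A_n}\to+\infty$ by \eqref{e:liminf}. So $H_{k,n}\to H_k$ on the dense set $U\cup(Z\smallsetminus\dom F_A)$. Apply Fact~\ref{f:RW}(i) after adding the continuous function $2^{-k}c$. It shows that $H_{k,n}$ epi-converges to $H_k$, and that it converges locally uniformly on $U$.

Fix $z\in U$. There are $\delta>0$ and $M$ such that, for large $n$, $H_{k,n}\le M$ on the closed ball of radius $\delta$ about $z$. Since $H_{k,n}$ is dominant,
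\[
(\forall w\in Z)\quad H_{k,n}(w)-z\cdot w\ge\sup_{\|u\|\le\delta}\big(u\cdot w-H_{k,n}(z+u)\big)\ge\delta\|w\|-M.
\]
Fact~\ref{f:RW}(ii), applied to the left-hand side, yields $H_{k,n}^\sharp(z)\to H_k^\sharp(z)$. Hence $H_{k+1,n}(z)\to H_{k+1}(z)$, which proves Claim~4.

Let $z\in U$. By Claim~3, Claim~4, and the error estimate in Theorem~\ref{t:main}(i),
\[
\limsup_n|\cD_{A_n}(z)-\cD_A(z)|\le2^{1-k}g_A(z)\qquad\text{for every }k.
\]
So $\cD_{A_n}\to\cD_A$ on $U$. By \eqref{e:liminf}, the same is true outside $\dom F_A$. Fact~\ref{f:RW}(i) completes the proof.
\end{proof}

\begin{corollary}
The following hold.
\begin{enumerate}
\item If $A$ satisfies Theorem~\ref{t:cont}(iii), then $A_n\to A$ if and only if $\cD_{A_n}\to\cD_A$ in the sense of Mosco.
\item A selection that is continuous at every operator exists if and only if $\dim X\le1$.
\end{enumerate}
\end{corollary}
\begin{proof}
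(i): One implication is Theorem~\ref{t:cont}. For the other, Mosco convergence of autoconjugate functions on a reflexive space implies graph convergence of the operators they represent; see \cite[Theorem~2.4]{GMZ} or \cite[Theorem~3.1]{GL}.

(ii): On $\RR$, a monotone graph that contains an isotropic line equals that line. Then $F_A=c+\iota_{\gra A}$, so the representer is unique. If $\dim X\ge2$, take $u^*\ne0$ and $Ax=\scal{x}{u^*}u^*$. The graph contains an isotropic line inside $\ker u^*\times\{0\}$. Moreover, $g_A(0,u^*)=\tfrac14$, so $\cD_A\ne F_A$ by Corollary~\ref{c:linear}.
\end{proof}

\section{Sums}\label{s:sum}

Let $X$ again be an arbitrary real Banach space, and set
\[
(F\mathbin{\square_2}G)(x,x^*)=\inf_{y^*\in X^*}F(x,y^*)+G(x,x^*-y^*).
\]
The \emph{sum rule} for a selection $R$ is the identity $R_{A+B}=R_A\mathbin{\square_2}R_B$. It holds for $\cC$ on continuous linear monotone operators \cite[Proposition~2.7]{BWY}. It also holds for $f\oplus f^*$ when the convex functions involved are continuous, and hence for $\cE$ on all continuous monotone maps of the real line. We show that it cannot be achieved in any higher dimension.

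Let $\mathcal M$ be the cone of all monotone maps $X\to X^*$ that are Lipschitz and of class $C^\infty$. These maps are maximal monotone.

\begin{theorem}\label{t:sum}
Suppose that $\dim X\ge2$. Then there is no way to choose a representer $R_A$ for each $A\in\mathcal M$, autoconjugate or not, so that $R_{A+B}=R_A\mathbin{\square_2}R_B$ for all $A,B\in\mathcal M$.
\end{theorem}
\begin{proof}
Assume that $R$ is such a choice. We pass to saddle functions, in the spirit of Krauss \cite{Kr}, by setting
\[
K_A(x,y)=\sup_{x^*\in X^*}\scal{y}{x^*}-R_A(x,x^*).
\]
This function is concave in $x$ and convex in $y$. Taking $x^*=Ax$ gives a lower bound, and the inequality $R_A(x,x^*)\ge F_A(x,x^*)\ge\scal{x}{Ay}+\scal{y}{x^*}-\scal{y}{Ay}$ gives an upper bound:
\begin{equation}\label{e:K}
\scal{y-x}{Ax}\le K_A(x,y)\le\scal{y-x}{Ay}.
\end{equation}
The sum rule gives $K_{A+B}=K_A+K_B$. Hence $K_{rA}=rK_A$ for all rational $r>0$.

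Choose $e_1,e_2\in X$ and biorthogonal functionals $e_1^*,e_2^*$. Write $x_i=\scal{x}{e_i^*}$, and put
\[
P_ix=x_ie_i^*,\qquad Vx=(\sin x_2)e_1^*,\qquad B_r^\pm=\pm V+r^{-1}P_1+rP_2\quad(r>0\text{ rational}).
\]
The maps $P_i$ belong to $\mathcal M$. So do the maps $B_r^\pm$, because
\[
\scal{v}{B_r^\pm(x+v)-B_r^\pm x}\ge-|v_1v_2|+r^{-1}v_1^2+rv_2^2\ge0.
\]
Restrict $x$ and $y$ to the span of $e_1$ and $e_2$, and regard $G=K_{B_1^+}-K_{P_1}-K_{P_2}$ as a function of $(x_1,x_2,y_1,y_2)\in\RR^4$. The identities
\[
B_r^++P_1+P_2=B_1^++r^{-1}P_1+rP_2,\qquad B_r^-+B_1^+=(1+r^{-1})P_1+(1+r)P_2
\]
and additivity yield
\begin{equation}\label{e:G}
K_{B_r^\pm}=\pm G+r^{-1}K_{P_1}+rK_{P_2}.
\end{equation}

\emph{Claim:} $G$ is affine in each of its four variables separately.\\
By \eqref{e:K}, $K_{P_2}$ lies between two functions of $(x_2,y_2)$ alone. A bounded convex or concave function on $\RR$ is constant, so $K_{P_2}$ does not depend on $x_1$ or $y_1$. By \eqref{e:G}, both functions $\pm G+r^{-1}K_{P_1}$ are therefore concave in $x_1$ and convex in $y_1$. Letting $r\to\infty$, we see that $G$ is affine in $x_1$ and in $y_1$. The same argument, with the indices exchanged and $r\to0$, applies to $x_2$ and $y_2$.

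By the Claim, $G$ is a polynomial. On the other hand, \eqref{e:K} and the continuity of $A$ show that the derivative of $t\mapsto K_A(x,x+te_1)$ at $t=0$ is $\scal{e_1}{Ax}$. Consequently,
\[
\frac{\partial G}{\partial y_1}(x_1,x_2,x_1,x_2)=\scal{e_1}{Vx}=\sin x_2,
\]
which is not a polynomial. This contradiction proves the theorem.
\end{proof}

\begin{remark}
We close with three observations.
\begin{enumerate}
\item The sets $\menge{x^*}{\cD_A(x,x^*)\le\scal{x}{x^*}+\eps}$ lie between $A^{\eps/2}x$ and $A^\eps x$. Since $\cD_A$ is dominant, they form an additive enlargement in the sense of \cite{BMRT}. Additivity therefore costs at most a factor $2$ in $\eps$, compared with the largest enlargement.
\item Two applications of \eqref{e:FY} show that $\cA_A$ is always dominant, and it equals $c$ on $\gra A$. Thus $\cS\cA_A$ is an autoconjugate representer for every maximal monotone operator on every Banach space. It coincides with $\cA_A$ whenever the latter is autoconjugate.
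\item We do not know whether a single selection of autoconjugate representers can return $f\oplus f^*$ on all subdifferential operators, as $\cE$ does, and also be continuous at all the operators described in Theorem~\ref{t:cont}(iii), as $\cD$ is.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ABMY} F.~J. Arag\'on Artacho, J.~M. Borwein, V. Mart\'in-M\'arquez, and L. Yao, Applications of convex analysis within mathematics, arXiv:1302.1978.

\bibitem{At} H. Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman, 1984.

\bibitem{ACC} H. Attouch, A. Cabot, and M.-O. Czarnecki, Asymptotic behavior of nonautonomous monotone and subgradient evolution equations, arXiv:1601.00767.

\bibitem{BMS} H.~H. Bauschke, D.~A. McLaren, and H.~S. Sendov, Fitzpatrick functions: inequalities, examples, and remarks on a problem by S.~Fitzpatrick, \emph{J. Convex Anal.} 13 (2006), 499--523.

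\bibitem{BW} H.~H. Bauschke and X. Wang, The kernel average for two convex functions and its application to the extension and representation of monotone operators, \emph{Trans. Amer. Math. Soc.} 361 (2009), 5947--5965.

\bibitem{BWY} H.~H. Bauschke, X. Wang, and L. Yao, Autoconjugate representers for linear monotone operators, arXiv:0802.1375.

\bibitem{BMRT} R.~S. Burachik, J.~E. Mart\'inez-Legaz, M. Rezaie, and M. Th\'era, An additive subfamily of enlargements of a maximally monotone operator, arXiv:1507.08251.

\bibitem{BS} R.~S. Burachik and B.~F. Svaiter, Maximal monotone operators, convex functions and a special family of enlargements, \emph{Set-Valued Anal.} 10 (2002), 297--316.

\bibitem{Dr} A.~W.~M. Dress, Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups, \emph{Adv. Math.} 53 (1984), 321--402.

\bibitem{Fi} S. Fitzpatrick, Representing monotone operators by convex functions, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988), 59--65.

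\bibitem{GL} Y. Garc\'ia and M. Lassonde, Limits of maximal monotone operators driven by their representative functions, arXiv:1712.08931.

\bibitem{Gh} N. Ghoussoub, Maximal monotone operators are selfdual vector fields and vice-versa, arXiv:math/0610494.

\bibitem{GMZ} N. Ghoussoub, A. Moameni, and R. Zarate Saiz, Homogenization of maximal monotone vector fields via selfdual variational calculus, arXiv:1001.3434.

\bibitem{Kr} E. Krauss, A representation of maximal monotone operators by saddle functions, \emph{Rev. Roumaine Math. Pures Appl.} 30 (1985), 823--837.

\bibitem{La} U. Lang, Injective hulls of certain discrete metric spaces and groups, arXiv:1107.5971.

\bibitem{Pe} J.-P. Penot, The relevance of convex analysis for the study of monotonicity, \emph{Nonlinear Anal.} 58 (2004), 855--871.

\bibitem{PZ} J.-P. Penot and C. Z\u alinescu, Some problems about the representation of monotone operators by convex functions, \emph{ANZIAM J.} 47 (2005), 1--20.

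\bibitem{RRS} T. Roche, R. Rossi, and U. Stefanelli, Stability results for doubly nonlinear differential inclusions by variational convergence, arXiv:1302.3948.

\bibitem{RW} R.~T. Rockafellar and R.~J-B Wets, \emph{Variational Analysis}, Springer, 1998.

\bibitem{Sv} B.~F. Svaiter, Fixed points in the family of convex representations of a maximal monotone operator, \emph{Proc. Amer. Math. Soc.} 131 (2003), 3851--3859.

\bibitem{VZ} M.~D. Voisei and C. Z\u alinescu, Strongly-representable operators, arXiv:0802.3640.

\bibitem{Za} C. Z\u alinescu, \emph{Convex Analysis in General Vector Spaces}, World Scientific, 2002.

\end{thebibliography}

\end{document}
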